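# Exact and optimal inference after count splitting, without a Poisson assumption

Claude

*Autonomous unpublished manuscript*

**Summary.** Count splitting lets one estimate a latent variable from single-cell RNA sequencing data and then test each gene for association with the estimate. Its guarantee is asymptotic, and it requires Poisson counts or, in later work, negative binomial counts with known overdispersion. We remove both restrictions. From the ordinary binomial split we construct p-values that are exactly uniform under the null, given the training set. This holds for every sample size, expression distribution, set of size factors and latent variable estimator. We also derive the local asymptotic power envelope for conditionally valid tests. Our test attains it when the latent variable is estimated consistently and the size factors have no large gap. For Poisson and negative binomial data, it then matches the best test that knows the distribution up to scale. Finally, we show that the condition on gaps cannot be dropped.

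*Keywords:* binomial thinning, clustering, overdispersion, Poisson mixture, selective inference, semiparametric efficiency.

## 1. Introduction

Single-cell RNA sequencing (scRNA-seq) records the number $X_{ij}$ of molecules of gene $j$ captured in cell $i$, for $n$ cells and $p$ genes. A routine analysis estimates a latent variable, such as cell type or pseudotime, and then asks which genes vary with the estimate. When both stages see the same counts, the usual p-values are too small.

Neufeld et al. (2024a) address this "double dipping" by *count splitting*. Each molecule goes to a training set with probability $\epsilon$, and otherwise to a test set. If the counts are Poisson, the two sets are independent. A latent variable estimated from the first can then be used in a Wald test on the second.

Real counts are often overdispersed, and then this argument fails. For a negative binomial gene with mean 5 and variance 10, an even split gives training and test counts with correlation $1/3$, however many cells are sequenced. This raises two questions.

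> **Question 1.** *Can valid p-values be computed after count splitting when the distribution of expression is unknown?*
>
> **Question 2.** *How much power is lost by not knowing it?*

In this paper we keep the split and replace the test. Theorem 1 answers Question 1: the new p-values are exactly uniform in finite samples, with no assumption on the distribution of a null gene's expression. Theorem 2 answers Question 2: it gives the best possible local power and shows that our test attains it. For Poisson and negative binomial data, nothing is lost asymptotically (Proposition 2).

Section 2 sets out the models and Section 3 reviews earlier work. Section 4 describes the method and Section 5 studies its power. All proofs are in the appendices.

## 2. Models for overdispersed scRNA-seq data

Let $\Omega_{ij}$ be the unobserved number of molecules of gene $j$ in cell $i$. As in Batson et al. (2019), we assume

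$$X_{ij}\mid\Omega\ \overset{\rm ind.}{\sim}\ \mathrm{Binomial}(\Omega_{ij},\gamma_i),\tag{1}$$

with known size factors $\gamma_i\in(0,1]$. It suffices to know them up to a constant and to scale the largest to 1, since a common capture rate can be absorbed into $\Omega$.

We call gene $j$ **null** if $\Omega_{1j},\dots,\Omega_{nj}$ are i.i.d. from some distribution $F_j$ on $\{0,1,2,\dots\}$ and are independent of the other columns of $\Omega$. Nothing is assumed about $F_j$ or about the non-null genes.

A special case of (1) is the log-linear Poisson mixture (see Sarkar and Stephens, 2021),

$$X_{ij}\mid\tau\ \overset{\rm ind.}{\sim}\ \mathrm{Poisson}\big(\gamma_i e^{\beta_jL_i}\tau_{ij}\big),\qquad \tau_{ij}\overset{\rm ind.}{\sim}G_j,\tag{2}$$

where $L$ is a fixed latent variable. Gene $j$ is null when $\beta_j=0$. A point mass $G_j$ gives the Poisson model of Neufeld et al. (2024a), and a gamma $G_j$ gives the negative binomial.

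Count splitting draws $X^{\rm train}_{ij}\mid X\sim\mathrm{Binomial}(X_{ij},\epsilon)$ independently, for a fixed $\epsilon\in(0,1)$, and sets $X^{\rm test}=X-X^{\rm train}$. Let $Z=\widehat L(X^{\rm train})$ be any estimated latent variable, scaled to lie in $[-1,1]^n$. Any randomness used by $\widehat L$ is regarded as part of the training set.

Fix a gene and drop its index. Write $K_i$ and $Y_i$ for its training and test counts, and put $d_i=(Z_i,\gamma_i,K_i)$. A generic value is $d=(z,\gamma,k)$, and throughout $s=\epsilon\gamma$. Let $\mathrm{bin}(\cdot\,;y,\rho)$ be the $\mathrm{Binomial}(y,\rho)$ mass function.

For a null gene, give each molecule in a cell an independent uniform mark on $[0,1]$. Let $N_t$ count the marks in $[0,t]$, and let $f_t$ be its mass function. We think of $N_t$ as the count at sequencing depth $t$. Then $(K,K+Y)$ has the law of $(N_s,N_\gamma)$. Given the training set, the $Y_i$ are therefore independent, with mass functions

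$$p_\gamma(y\mid k)=\frac{f_\gamma(k+y)\,\mathrm{bin}(k;k+y,\epsilon)}{f_{\epsilon\gamma}(k)}.\tag{3}$$

## 3. Existing methods for overdispersed counts

### 3.1 Splitting into independent parts

Neufeld et al. (2023) split negative binomial counts by beta-binomial sampling, an instance of data thinning (Dharamshi et al., 2025). The parts are independent when the true overdispersion is used. With an estimate, or outside the negative binomial family, this guarantee is lost.

### 3.2 Conditioning on the training set

Data fission (Leiner et al., 2025) allows dependent parts and bases inference on the law of the test set given the training set. We adopt this principle. For negative binomial counts with both parameters unknown, Neufeld et al. (2024b, Section 4.2) write down the law (3) and leave its use for inference to future work. In our setting, (3) involves an entire unknown distribution.

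### 3.3 Distribution-free methods

The closest work is that of Dharamshi et al. (2026). They add and subtract symmetric noise, and orthogonalize one part against the other. Their method allows dependence among null genes, which ours does not. However, its guarantee is asymptotic, and its distribution-free version treats observations that are identically distributed under the null. Unequal size factors violate this.

Splitting the genes instead of the counts also avoids double dipping, but different genes are then tested against different latent variables (Neufeld et al., 2024a, Section 3.4).

If all size factors were equal, one could permute the $Y_i$ among cells with the same $K_i$. When they differ, these cells are not exchangeable.

## 4. Conditional count splitting

### 4.1 Comparing cells at a common depth

Two cells with $m$ molecules at depth $t$ gain their next molecule at the same rate, whatever their size factors and training counts. The next result turns this into a statistic.

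Fix $t\in(0,1)$ and an integer $m\ge0$. For a cell with $s<t<\gamma$ and $k\le m$, put $\rho=(t-s)/(\gamma-s)$ and

$$A=\rho(1-\rho)\,\frac{m+1-k}{m+1}\,\mathrm{bin}(m+1-k;y,\rho),\qquad B=\rho(1-\rho)\Big(1-\frac st\Big)\mathrm{bin}(m-k;y,\rho).$$

For other cells put $A=B=0$. Both are continuous functions of $(d,y)$ with values in $[0,1]$. For a function $w(d)$ with $|w|\le1$ and a block $\mathcal B$ of $r$ cells, define

$$\Psi(\mathcal B)=\frac1{r^2}\sum_{i,i'\in\mathcal B}w(d_i)\,(A_iB_{i'}-B_iA_{i'})\in[-1,1].$$

**Proposition 1.** *For a null gene there is a function $\kappa(d)$, positive exactly when $s<t<\gamma$ and $k\le m$, such that*

$$E[A\mid d]=\kappa(d)f_t(m+1),\qquad E[B\mid d]=\kappa(d)f_t(m).\tag{4}$$

*Consequently $E[\Psi(\mathcal B)\mid X^{\rm train}]=0$, whatever the distribution $F$.*

Identity (4) is a relative of the formula of Robbins (1956), and $\Psi$ has the cross-product form of Mantel and Haenszel (1959).

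We use all triples $(t,m,w)$ with $t$ rational and $w=z^{l_1}\gamma^{l_2}1\{k=l_3\}$ for integers $l_1,l_2,l_3\ge0$. List them once and for all as $q=1,2,\dots$, so that the $q$th has $m\le q$.

To weight these statistics we need two more definitions. For an average $\mathbb E$ over cells, the linear part of $\Psi_q$ is

$$\xi_q=\{w\,\mathbb EB-\mathbb E(wB)\}A-\{w\,\mathbb EA-\mathbb E(wA)\}B.\tag{5}$$

The sensitivity of a statistic $\xi$ to differential expression is measured by

$$\mathcal D\xi(d,y)=zy\Big\{\xi(d,y)-\frac{\xi(d,y-1)}{1-\epsilon}\Big\},\qquad \mathcal D\xi(d,0)=0.$$

### 4.2 Method

A small pilot set of cells chooses the weights. The other cells supply bounded statistics with null mean zero, which we convert into exactly fair coin flips.

**Algorithm 1.** For $n\ge2$, put $n_0=\lceil n^{1/2}\rceil$, $r=\lceil n^{1/8}\rceil$, $R=\lceil\log n\rceil$ and $h=rR$.

**Step 0: Count splitting.** Form $X^{\rm train}$ and $X^{\rm test}$.

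**Step 1: Latent variable estimation.** Compute $Z=\widehat L(X^{\rm train})$.

**Step 2: Testing.** For each gene, with independent randomization:

- **(a)** Permute the cells at random. The first $n_0$ form the pilot. Cut the rest into blocks $\mathcal B_1,\dots,\mathcal B_{n_B}$ of size $r$, discarding any remainder.
- **(b)** Let $\widehat{\mathbb E}$ be the pilot average, and let $\hat\xi=(\hat\xi_1,\dots,\hat\xi_R)^T$ be (5) computed with $\widehat{\mathbb E}$. Choose $\hat c$ to maximize
$$\widehat{\mathcal M}(c)=2\,\widehat{\mathbb E}\big[\mathcal D(c^T\hat\xi)\big]-\widehat{\mathbb E}\big[(c^T\hat\xi)^2\big]\quad\text{over }\|c\|_1\le R.$$
Put $\hat I=\widehat{\mathbb E}[(\hat c^T\hat\xi)^2]$ and $J=\max\{1,\lceil n\hat I/(rh)^2\rceil\}$.
- **(c)** Compute $D_b=\sum_{q\le R}\hat c_q\Psi_q(\mathcal B_b)$ for each block.
- **(d)** For $\ell=1,\dots,J$, start a sum $W_\ell$ at 0. Add unused $D_b$ in order until $|W_\ell|>h-R$ or none remain. Draw $\eta_\ell=1$ with probability $(1+W_\ell/h)/2$, and $\eta_\ell=-1$ otherwise.
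- **(e)** Let $O$ be the number of $\eta_\ell$ equal to 1, and draw $U\sim\mathrm{Unif}(0,1)$. Report
$$P=\sum_{l>O}\mathrm{bin}(l;J,\tfrac12)+U\,\mathrm{bin}(O;J,\tfrac12).$$

**Theorem 1.** *Assume (1), with any $n\ge2$, any size factors, any $\epsilon$ and any $\widehat L$. Given $X^{\rm train}$, the p-values of the null genes are i.i.d. $\mathrm{Unif}(0,1)$ and are independent of the other p-values.*

The p-value $P$ is one-sided, and $2\min(P,1-P)$ is an exact two-sided version. With $p_0$ null genes, the procedure of Benjamini and Hochberg (1995) at level $\alpha$ has false discovery rate exactly $\alpha p_0/p$.

**Remark 1.** Several ingredients have precedents. Approaching efficiency through a growing list of moment conditions goes back to Chamberlain (1987). Stopped martingales are used to extract nearly fair bits by Beigi et al. (2017). Tests for a bounded mean that are both valid in finite samples and asymptotically efficient appear in Romano and Wolf (2000) and Martinez-Taboada and Ramdas (2026).

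## 5. Power

### 5.1 Setting

Let the gene follow (2), where $G$ has mean $\lambda\in(0,\infty)$. Then $N_t$ extends to all $t>0$ as a mixed Poisson process, and every $f_t(m)$ is positive.

Fix $\beta>0$, and let $H_1,\dots,H_n\in[-1,1]$ be constants or functions of the training set. Under the **local alternative in direction $H$**, the $Y_i$ are conditionally independent with law (3), but with $\gamma_i$ replaced by $\gamma_ie^{\beta H_i/\sqrt n}$. Taking $H=L$ gives exactly the conditional law under (2) with slope $\beta/\sqrt n$. Taking $H=Z$ gives the working model in which the gene varies with the estimate.

**Condition 1.** The $\gamma_i$ are bounded away from zero. When $\beta_j=0$, the empirical distribution of $(H_i,Z_i,\gamma_i,K_i)$ converges weakly, in probability, to a fixed distribution $Q$.

Let $\mu$ be the law of $\gamma$ under $Q$.

**Condition 2 (no gap).** The union $\mathcal I$ of the intervals $(\epsilon\gamma,\gamma)$, over $\gamma$ in the support of $\mu$, is an interval.

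Condition 2 holds for every $\epsilon$ if the support is a point or an interval. For any support, it holds once $\epsilon$ is small enough.

From now on $\mathbb E$ and $\|\cdot\|$ refer to $(H,d)\sim Q$ and $Y\sim p_\gamma(\cdot\mid k)$. Define

$$u_t(m)=m-(m+1)\frac{f_t(m+1)}{f_t(m)},\qquad \zeta=u_\gamma(K+Y)-u_s(K).$$

The score of the local alternative is $H\zeta$. The score for perturbing $F$ in a direction $a\in L^2(f_1)$ is

$$Sa=a_\gamma(K+Y)-a_s(K),\qquad a_t(m)=E[a(N_1)\mid N_t=m].$$

Let $\mathcal S$ be the closure of the set of all $Sa$. Since $\|Sa\|^2\le E\,a(N_1)^2$, bounded $a$ give the same closure. Let $\psi_H$ be the residual of $H\zeta$ after projection onto $\mathcal S$, and put $I_H=\|\psi_H\|^2$. Define $\psi_Z$ and $I_Z$ likewise.

### 5.2 The power envelope

**Theorem 2.** *Assume Condition 1, and fix $\alpha\in(0,1)$. Power is conditional on the training set, against the local alternative in direction $H$.*

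*(a) Consider any test whose conditional rejection probability is at most $\alpha$ whenever the gene is null. It may use $H$ and $G$. Its power is at most*

$$\Phi\big(\Phi^{-1}(\alpha)+\beta\sqrt{I_H}\big)+o_P(1).$$

*(b) Assume also Condition 2 and $I_Z>0$. The power of the test $\{P\le\alpha\}$ from Algorithm 1 converges in probability to*

$$\Phi\big(\Phi^{-1}(\alpha)+\beta\,\mathbb E[\psi_Z\psi_H]/\sqrt{I_Z}\big).$$

*In particular, it attains the bound in (a) whenever $H=Z$ almost surely under $Q$.*

*The limits hold for training sets drawn with $\beta_j=0$. When $H=L$, they also hold for training sets drawn with $\beta_j=\beta/\sqrt n$.*

Thus Algorithm 1 is optimal against the working model for every $\widehat L$. It is optimal against (2) itself whenever $n^{-1}\sum_i(Z_i-L_i)^2\to0$ in probability, which includes the ideal setting $\widehat L=L$ of Neufeld et al. (2024a, Section 4.3). If $G$ is not purely atomic, (a) also holds for tests that are required to be valid only for Poisson mixtures (Appendix B.2).

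### 5.3 What is the cost of not knowing the distribution?

An analyst who knows $G$ up to a scale factor has the single nuisance score $\zeta$. That analyst's efficient score is $(Z-\bar z)\zeta$, where $\bar z=\mathbb E[Z\zeta^2]/\mathbb E[\zeta^2]$.

**Proposition 2.** *Suppose that $Z$ and $K$ are independent given $\gamma$ under $Q$, as they are when $\widehat L$ is consistent. Then $\psi_Z=(Z-\bar z)\zeta$ in each of two cases:*

*(i) $G$ is a point mass or a gamma distribution;*

*(ii) $G$ is arbitrary and $Z$ is independent of $\gamma$.*

In these cases the cost is zero. For Poisson data, $\zeta=Y-(1-\epsilon)\lambda\gamma$ and $I_Z=(1-\epsilon)\lambda\,\mathbb E[\gamma(Z-\bar z)^2]$. This is the information per cell for the slope in the Poisson regression of Neufeld et al. (2024a, Proposition 4). Algorithm 1 therefore has the same local power as their Wald test when their assumption is true, and it remains exact when it is false.

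### 5.4 What if the size factors have a gap?

One might hope to remove Condition 2 by using a different test. This is impossible.

**Proposition 3.** *Suppose that the size factors take two values $\gamma'<\gamma''$, with $(2-\epsilon)\gamma'<\epsilon\gamma''$. Let a test have conditional rejection probability exactly $\alpha$ under (2) with $\beta_j=0$, for every $G$. Then its conditional rejection probability is still $\alpha$ when the two groups of cells have different mixing distributions.*

For example, take Poisson data, let both groups have positive limiting proportions, and let $Z=L$ indicate the shallower group. Then $I_L>0$ by Proposition 2, yet every exactly uniform p-value has power $\alpha$.

## 6. Discussion

Valid inference after binomial count splitting does not require the two parts to be independent. Conditioning on the training set gives exact p-values for arbitrary expression distributions, with the best possible local power under the conditions of Theorem 2.

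The results have limitations. The size factors must be known, as in the original method. Our null hypothesis concerns the whole distribution of a gene's expression, and not only its mean. The p-values are randomized. Theorem 2 is asymptotic, its tuning sequences were chosen for the proof, and we have not studied power numerically. The proof of Theorem 1 works for any fixed tuning with $h\ge R$, which leaves room for practical refinements. Finally, we do not settle whether the envelope can be attained exactly when the largest gap in the size factors has a ratio between $1/\epsilon$ and $(2-\epsilon)/\epsilon$.

## Appendix A. Proofs for Section 4

### A.1 Proof of Proposition 1

Let $s<t<\gamma$ and $k\le m$. Given $d$ and $Y$, the test marks are uniform on $(s,\gamma]$. Hence

$$\mathrm{bin}(l;Y,\rho)=\Pr(N_t=k+l\mid d,Y).\tag{6}$$

By Bayes' rule, $\Pr(N_t=m\mid d)=f_t(m)\,\mathrm{bin}(k;m,s/t)/f_s(k)$. Also

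$$\frac{m+1-k}{m+1}\,\mathrm{bin}(k;m+1,x)=(1-x)\,\mathrm{bin}(k;m,x).$$

So (4) holds with $\kappa(d)=\rho(1-\rho)(1-s/t)\,\mathrm{bin}(k;m,s/t)/f_s(k)$. For other $d$, take $\kappa=0$.

The terms of $\Psi$ with $i=i'$ vanish. For $i\ne i'$, both $A_iB_{i'}$ and $B_iA_{i'}$ have conditional mean $\kappa(d_i)\kappa(d_{i'})f_t(m)f_t(m+1)$. ∎

### A.2 Proof of Theorem 1

Fix a null gene. Let $\mathcal G$ be generated by the training set, the permutation and the pilot's test counts. Then $\hat c$ and $J$ are $\mathcal G$-measurable. Given $\mathcal G$, the $D_b$ are independent with $|D_b|\le R$, and they have mean zero by Proposition 1. In particular $|W_\ell|\le h$, so Step 2(d) is well defined.

Each $W_\ell$ is the increment of the martingale $\sum_bD_b$ between two bounded stopping times. By optional stopping, it has mean zero given $\mathcal G$, the blocks already used and the earlier coins. The same is then true of $\eta_\ell$. Thus the $\eta_\ell$ are i.i.d. fair signs, $O\sim\mathrm{Binomial}(J,1/2)$ given $\mathcal G$, and $P$ is uniform.

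Given the training set, each p-value depends only on its own test column and its own randomization. Each null test column is conditionally independent of all the other columns. This gives the independence claims. ∎

## Appendix B. Proofs for Section 5

We use Le Cam's third lemma and the following standard form of local asymptotic normality (see Bickel et al., 1993, Appendix A.9; van der Vaart, 1998, Chapters 6–7).

> Consider independent observations with mutually absolutely continuous laws $P_{ni}$ and $P'_{ni}$. Suppose that $(dP'_{ni}/dP_{ni})^{1/2}=1+g_{ni}/(2\sqrt n)+\varrho_{ni}$. Suppose that, under $P_{ni}$, the $g_{ni}$ are centered and satisfy Lindeberg's condition, $n^{-1}\sum_iEg_{ni}^2\to\sigma^2$, and $\sum_iE\varrho_{ni}^2\to0$. Then the log likelihood ratio is $n^{-1/2}\sum_ig_{ni}-\sigma^2/2+o_P(1)$, and the product laws are mutually contiguous.

### B.1 The likelihood expansion

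Differentiating the Poisson mass function gives $t\,\partial_tf_t=u_tf_t$ and $u_t(N_t)=E[N_t-t\tau\mid N_t]$. Since $N_t-t\tau$ is a martingale given $\tau$, the process $u_t(N_t)$ is a martingale in the natural filtration $\mathcal F_t$ of $N$. Hence $E[\zeta\mid d]=0$ and $\zeta=Su_1\in\mathcal S$.

If $\Pi_x$ is a Poisson variable with mean $x$, then for any $C$,

$$E[u_t(N_t)^2;N_t>M]\le t\,E[\tau;\tau>C]+\sup_{x\le tC}E[(\Pi_x-x)^2;\Pi_x>M].$$

It follows that $u_t(N_t)^2$ is uniformly integrable over compact sets of $t>0$. It also follows that $t\mapsto u_t\sqrt{f_t}$ is continuous into $\ell^2$.

Put $\theta_n=\beta/\sqrt n$. For $|\theta|\le\theta_n$, integrating the derivative of $\sqrt{f_{te^\theta}}$ gives

$$\Big|\sqrt{f_{te^\theta}/f_t}-1-\tfrac\theta2u_t\Big|\le\varrho_{n,t}:=\frac1{2\sqrt{f_t}}\int_{-\theta_n}^{\theta_n}\big|u_{te^x}\sqrt{f_{te^x}}-u_t\sqrt{f_t}\big|\,dx.\tag{7}$$

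By Minkowski's inequality, $E\varrho_{n,t}(N_t)^2=o(1/n)$ uniformly on compact sets.

By (3), the root likelihood ratio of $Y_i$ is a quotient of two such expansions. Write its denominator as $1+\delta_i$. Then $\delta_i$ is a function of the training set, and $\max_i|\delta_i|\to0$ in probability by uniform integrability and (7). The quotient equals $1+\theta_nH_i\zeta_i/2+\varrho_{ni}$, where

$$|\varrho_{ni}|\le\frac{\varrho_{n,\gamma_i}(K_i+Y_i)+\varrho_{n,s_i}(K_i)+\theta_n|\delta_i\zeta_i|}{1+\delta_i}.$$

Let $\mathbb E_n$ be the average over all $n$ cells of the null conditional expectation given the training set. The following hold in probability:

1. the empirical distribution of $(H_i,d_i)$ converges to $Q$;
2. $\mathbb E_n\zeta^2\to\mathbb E\zeta^2$;
3. $\sum_iE[\varrho_{ni}^2\mid X^{\rm train}]\to0$.

The second is the weak law for independent, uniformly integrable variables. The same law shows that $K\mid\gamma\sim f_{\epsilon\gamma}$ under $Q$.

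By passing to almost surely convergent subsequences, **we may treat the training sets as a deterministic sequence satisfying 1–3.** As (3) is continuous in $\gamma$, the law defining $\mathbb E_n$ converges weakly to the law defining $\mathbb E$. By 2, $\zeta^2$ is uniformly integrable under $\mathbb E_n$. Therefore $\mathbb E_n\phi\to\mathbb E\phi$ for every continuous $\phi$ that is $O(1+\zeta^2)$, and the Lindeberg conditions needed below hold. The conditional log likelihood ratio is thus

$$\frac\beta{\sqrt n}\sum_iH_i\zeta_i-\frac{\beta^2}2\|H\zeta\|^2+o_P(1).\tag{8}$$

When $H=L$, applying (7) to the $K_i$ shows that the two laws of the training set are contiguous. This will give the last sentence of Theorem 2.

### B.2 Proof of Theorem 2(a)

Let $a$ be bounded with $Ea(N_1)=0$. Then $F_n=(1+\theta_na)f_1$ is a null distribution for large $n$. It multiplies (3) by $\{1+\theta_na_\gamma(k+y)\}/\{1+\theta_na_s(k)\}$. The function $Sa$ is bounded and continuous, so the log likelihood ratio of $F_n$ satisfies (8) with $Sa$ in place of $H\zeta$.

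By the third lemma, the log likelihood ratio of the alternative against $F_n$ converges under $F_n$ to $N(-\sigma^2/2,\sigma^2)$, where $\sigma=\beta\|H\zeta-Sa\|$. The test counts of the other genes act only as independent randomization. The test has level $\alpha$ under $F_n$, so the Neyman–Pearson lemma bounds its limiting power by $\Phi(\Phi^{-1}(\alpha)+\sigma)$. Now take the infimum over $a$. ∎

For the claim about Poisson mixtures, perturb $G$ by a bounded function $\tilde a(\tau)$. This gives $a=E[\tilde a(\tau)\mid N_1]$. If $v\in L^2(f_1)$ is orthogonal to all such $a$, then the power series $\sum_mv(m)x^m/m!$ converges and vanishes for $G$-almost every $x$. When $G$ is not purely atomic, there are uncountably many such $x$, so $v=0$. These $a$ are therefore dense, and the infimum is unchanged.

### B.3 The statistics span the efficient score

Realize the limiting law with a mixed Poisson process $N$ independent of $\gamma$. Set $K=N_s$ and $K+Y=N_\gamma$, and let $Z$ be independent of $(N,\tau)$ given $(\gamma,K)$. Given $N_t$, the earlier points are uniform and independent of $\tau$, so $N$ is Markov.

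For square-integrable $g(d,Y)$, put $g_d(t,m)=E[g\mid d,N_t=m]$. By (4) and (6),

$$E[gA\mid d]=\kappa f_t(m+1)\,g_d(t,m+1),\qquad E[gB\mid d]=\kappa f_t(m)\,g_d(t,m).$$

Substituting in (5) gives

$$\mathbb E[g\,\xi_q]=f_t(m)f_t(m+1)\,\mathbb E\Big[\{w\,\mathbb E\kappa-\mathbb E(w\kappa)\}\,\kappa\,\{g_d(t,m+1)-g_d(t,m)\}\Big].\tag{9}$$

By (4), $E[\xi_q\mid d]=0$. For $g=Sa$, the last difference in (9) is $a_t(m+1)-a_t(m)$, which does not depend on $d$. Hence $\xi_q\perp\mathcal S$. Both facts also hold with $\mathbb E_n$ in place of $\mathbb E$.

**Lemma 1.** *Assume Condition 2. If $E[g\mid d]=0$ and $g$ is orthogonal to every $\xi_q$, then $g\in\mathcal S$. Consequently $\psi_Z$ is the projection of $Z\zeta$ onto the closed span of the $\xi_q$.*

*Proof.* Let $\gamma^*$ be the largest point in the support of $\mu$. Call $t$ *admissible* if it is a rational point of $\mathcal I$, or if $t=\gamma^*$ and $\mu\{\gamma^*\}>0$. Say that $\gamma$ *covers* $t$ if $s<t<\gamma$ or $t=\gamma=\gamma^*$. Put $\Gamma(\gamma)=E[g^2\mid\gamma]$.

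*Step 1: a common function at each depth.* For rational $t\in\mathcal I$ and every $m$, we have $\mathbb E\kappa>0$. Choose a constant $c_{t,m}$ so that the finite signed measure

$$\kappa(d)\,\{g_d(t,m+1)-g_d(t,m)-c_{t,m}\}\,Q(\mathrm dd)$$

has total mass zero. By (9) it annihilates every $w$, so it vanishes by the Stone–Weierstrass theorem. Put $v_t(m)=\sum_{m'<m}c_{t,m'}$. Then, for almost every $d$ and every admissible $t$ covered by $\gamma$,

$$g_d(t,m)=v_t(m)+\text{const}(d,t)\qquad\text{for all }m\ge k.\tag{10}$$

The case $t=\gamma=\gamma^*$ follows by letting $t\uparrow\gamma^*$, since $g_d(t,m)$ is continuous in $t$ by (6).

*Step 2: joining the depths.* Let $t<t'$ be admissible and both covered by a set of $\gamma$ of positive measure. Given $d$, the process $g_d(t,N_t)$ is a square-integrable martingale. Applying (10) to a $d$ with $k=0$ shows that $E[v_{t'}(N_{t'})\mid N_t]$ exists and equals $v_t(N_t)$ plus a constant. Thus

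$$\Delta(t,t'):=v_{t'}(N_{t'})-E[v_{t'}(N_{t'})\mid N_t]$$

equals $g_d(t',N_{t'})-g_d(t,N_t)$ for almost every $d$ whose $\gamma$ covers both points. For almost every such $\gamma$,

$$\|\Delta(t,t')\|^2\le\Gamma(\gamma).\tag{11}$$

By Condition 2 and compactness, any admissible $t<t'$ are joined by a finite chain of such pairs. Summing along the chain shows that $\Delta(t,t')$ is always well defined and square-integrable. It equals $v_{t'}(N_{t'})-v_t(N_t)$ plus a constant, and it is additive over adjacent intervals, with orthogonal summands.

*Step 3: stopping at depth $t_1$.* Fix an admissible $t_0$ below the support of $\mu$. Take an admissible $t_1>\max(t_0,\epsilon\gamma^*)$, and write $v=v_{t_1}(N_{t_1})$ and $\omega(t_1)=\|\Delta(t_0,t_1)\|^2$. For rational $t\in(s,\gamma\wedge t_1)$, Steps 1 and 2 give

$$v-E[v\mid N_s]=g_d(t,N_t)+\Delta(t,t_1).$$

Taking $t>t_0$ shows that $E\,\mathrm{Var}(v\mid\gamma,N_s)\le\|g\|^2+\omega(t_1)<\infty$. Now let $t\uparrow\gamma\wedge t_1$. Since $N$ has no jump at a fixed time, martingale convergence gives

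$$g^{t_1}:=g_d(\gamma\wedge t_1,N_{\gamma\wedge t_1})=E[v\mid\mathcal F_\gamma]-E[v\mid\mathcal F_s].\tag{12}$$

Moreover, $\|g-g^{t_1}\|^2\le E[g^2;\gamma>t_1]$.

Truncate $v$ to $[-C,C]$. A conditional variance is half the mean squared difference of two conditionally independent copies. So truncation does not increase $E\,\mathrm{Var}(v\mid N_{t_0})=\omega(t_1)$. By dominated convergence, it changes the right side of (12) by a term that tends to zero in $L^2$ as $C\to\infty$. To bound the distance from $g^{t_1}$ to $\mathcal S$, we may therefore take $v$ bounded.

*Step 4: extending to depth 1.* Given $\tau>0$, define the Charlier martingales $M_l(t)$ by

$$(1+x)^{N_t}e^{-t\tau x}=\sum_{l\ge0}M_l(t)\sqrt{\tau^l/l!}\;x^l.$$

They satisfy $E[M_l(t)M_{l'}(t)\mid\tau]=t^l\,1\{l=l'\}$, and they form a complete orthogonal system for functions of $N_t$. Expand $v=\sum_l\alpha_l(\tau)M_l(t_1)$, keeping only the constant term when $\tau=0$. Put $\mathcal E=E\sum_{l\ge1}\alpha_l^2t_1^l$. Then

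$$\Big(1-\frac{t_0}{t_1}\Big)\mathcal E\le E\sum_l\alpha_l^2(t_1^l-t_0^l)=E\,\mathrm{Var}(v\mid N_{t_0},\tau)\le\omega(t_1).$$

For an integer $\nu\ge1$, let $\tilde a=\sum_{l\le\nu}\alpha_lM_l(1)$ and $a=E[\tilde a\mid N_1]$. Both are square-integrable. Since $\tau$ is independent of $\mathcal F_1$ given $N_1$, we have $E[a\mid\mathcal F_t]=E[\tilde a\mid\mathcal F_t]$ for $t\le1$. For fixed $\gamma$, the mean squared difference between $Sa$ and the right side of (12) is therefore at most

$$E\big[E(\tilde a-v\mid\mathcal F_\gamma,\tau)^2\big]=\begin{cases}E\sum_{l>\nu}\alpha_l^2\gamma^l,&\gamma\le t_1,\\[2pt] E\sum_{l\le\nu}\alpha_l^2(\gamma^l-t_1^l)+E\sum_{l>\nu}\alpha_l^2t_1^l,&\gamma>t_1.\end{cases}\tag{13}$$

If $\mu\{\gamma^*\}>0$, take $t_1=\gamma^*$ and let $\nu\to\infty$. Then (13) tends to zero uniformly in $\gamma\le\gamma^*$, so $g=g^{t_1}\in\mathcal S$.

Otherwise, note that both lines of (13) are at most $(\gamma/t_1)^\nu\mathcal E$. Hence

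$$\mathrm{dist}(g^{t_1},\mathcal S)^2\le\frac{\omega(t_1)\,\Theta(t_1)}{1-t_0/t_1},\qquad \Theta(t)=\inf_{\nu\ge1}\int(\gamma/t)^\nu\,\mu(\mathrm d\gamma).$$

*Step 5: choosing $t_1$ when $\mu\{\gamma^*\}=0$.* Here $g^{t_1}\to g$ as $t_1\uparrow\gamma^*$. It suffices to show that $\liminf\omega(t)\Theta(t)=0$ along admissible $t\uparrow\gamma^*$.

Suppose instead that $\omega(t)\Theta(t)\ge\delta>0$ for all admissible $t$ near $\gamma^*$. Fix an admissible $t_2>\max(t_0,\epsilon\gamma^*)$. By (11), $\omega(t)\le\omega(t_2)+\Gamma(\gamma)$ for $t_2<t<\gamma$. Letting $t\uparrow\gamma$ gives

$$\frac{\gamma^\nu}{\int x^\nu\mu(\mathrm dx)}\le\frac{\omega(t_2)+\Gamma(\gamma)}{\delta}$$

for every $\nu$ and almost every $\gamma$ near $\gamma^*$. The right side is $\mu$-integrable. The left side integrates to 1, and as $\nu\to\infty$ it tends to zero uniformly outside any neighborhood of $\gamma^*$. Since $\mu\{\gamma^*\}=0$, this contradicts dominated convergence. ∎

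### B.4 Proof of Theorem 2(b)

We work under the null law, conditionally on the training set.

*Step 1: the weights.* By (3),

$$(k+y+1)\frac{f_\gamma(k+y+1)}{f_\gamma(k+y)}\,p_\gamma(y\mid k)=\frac{y+1}{1-\epsilon}\,p_\gamma(y+1\mid k).$$

Hence $E[Z\zeta\xi\mid d]=E[\mathcal D\xi\mid d]$ for every bounded $\xi$ with $E[\xi\mid d]=0$. Let $\xi_n$ be the vector (5) computed with $\mathbb E_n$. Then

$$\mathcal M_n(c):=2\,\mathbb E_n[Z\zeta\,c^T\xi_n]-\mathbb E_n[(c^T\xi_n)^2]$$

is $\widehat{\mathcal M}(c)$ with every pilot average replaced by $\mathbb E_n$.

Since $(y+1)\rho\,\mathrm{bin}(l;y,\rho)=(l+1)\,\mathrm{bin}(l+1;y+1,\rho)$, both $(y+1)A$ and $(y+1)B$ are at most $m+2\le R+2$. The average of a function bounded by 1 over a random set of $n'$ cells differs from its $\mathbb E_n$-mean by a sub-Gaussian error of scale $O(n'^{-1/2})$. This follows from Hoeffding (1963), applied both to the $Y_i$ and to the sampling without replacement.

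Each of the $O(R^2)$ coefficients of $\widehat{\mathcal M}$ is therefore estimated with mean absolute error $O(R/\sqrt{n_0})$. Thus the linear and quadratic parts of $\widehat{\mathcal M}$ differ from those of $\mathcal M_n$ by $O_P(R^5/\sqrt{n_0})=o_P(1)$, uniformly over $\|c\|_1\le R$.

For fixed, finitely supported $c$, the value $\mathcal M_n(c)$ converges to $2\mathbb E[Z\zeta\,c^T\xi]-\|c^T\xi\|^2$. By Lemma 1, the supremum of these limits is $I_Z$. So $\mathcal M_n(\hat c)\ge I_Z-o_P(1)$.

Given $\delta>0$, choose a bounded $a$ such that $\chi=Z\zeta-Sa$ satisfies $\|\chi-\psi_Z\|^2\le\delta$. Then $\|\chi\|^2\le I_Z+\delta$. Put $\hat\psi=\hat c^T\xi_n$, and treat $\hat c$ as fixed inside $\mathbb E_n$. Since $\mathbb E_n[\xi_nSa]=0$,

$$\mathbb E_n(\hat\psi-\chi)^2=\mathbb E_n\chi^2-\mathcal M_n(\hat c)\le\delta+o_P(1).\tag{14}$$

As $\delta$ is arbitrary, $\mathbb E_n\hat\psi^2$ and $\hat I$ converge in probability to $I_Z$. It follows that $J\to\infty$ and $Jh^2=(n/r^2)\{I_Z+o_P(1)\}$.

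*Step 2: the blocks.* Let bars denote block averages. By (4), $\mathbb E_n(wA)\,\mathbb E_nB=\mathbb E_n(wB)\,\mathbb E_nA$. Therefore

$$\Psi_q-\overline{\xi_{n,q}}=(\overline{wA}-\mathbb E_nwA)(\overline B-\mathbb E_nB)-(\overline{wB}-\mathbb E_nwB)(\overline A-\mathbb E_nA).$$

By the sub-Gaussian bound, this has second moment $O(r^{-2})$.

Given the $\sigma$-field $\mathcal G$ of Appendix A.2, the errors $D_b-r^{-1}\sum_{i\in\mathcal B_b}\hat\psi(d_i,Y_i)$ are independent and centered. Their total conditional variance is $O_P(R^3n_B/r^2)=o_P(n/r^2)$. Also $|\hat\psi|\le4R$, and at most $n_0+r$ cells lie outside the blocks. Hence $V:=\sum_b\mathrm{Var}(D_b\mid\mathcal G)$ satisfies $V/(Jh^2)\to1$ in probability, and

$$\frac{\sum_bD_b}{h\sqrt J}=\frac1{\sqrt{nI_Z}}\sum_{i\in\cup_b\mathcal B_b}\hat\psi(d_i,Y_i)+o_P(1).\tag{15}$$

*Step 3: the coins.* Continue Step 2(d) of the algorithm indefinitely. Let $J^*$ be the number of sums that cross the threshold, so that $\sum_{\ell\le J^*+1}W_\ell=\sum_bD_b$. If $W_b^-$ is the running sum just before block $b$, then

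$$\sum_{\ell\le J^*+1}W_\ell^2=\sum_bD_b^2+2\sum_bW_b^-D_b.$$

Given $\mathcal G$, the right side has mean $V$ and standard deviation at most $3h\sqrt V=o_P(V)$. The left side lies between $J^*(h-R)^2$ and $(J^*+1)h^2$. Since $R/h\to0$, we obtain $J^*/J\to1$ in probability.

Given $\mathcal G$ and the $D_b$, the errors $\eta_\ell-W_\ell/h$ are independent and centered. Their variances are $1-W_\ell^2/h^2\le2R/h$ for $\ell\le J^*$, and at most 1 for $\ell=J^*+1$. Hence

$$\sum_{\ell\le J^*+1}\eta_\ell=h^{-1}\sum_bD_b+o_P(\sqrt J).$$

The $\eta_\ell$ are i.i.d. fair signs given $\mathcal G$. By Kolmogorov's maximal inequality, replacing $J^*+1$ by $J$ changes their sum by $o_P(\sqrt J)$. Thus $T_n=J^{-1/2}\sum_{\ell\le J}\eta_\ell$ equals (15) up to $o_P(1)$. By the normal approximation to the binomial, $P=1-\Phi(T_n)+o_P(1)$.

*Step 4: the limit.* By (14), replacing $\hat\psi$ by $\chi$ in (15) changes it by a term with conditional second moment at most $\delta/I_Z+o_P(1)$. Extending the sum to all cells changes it by $o_P(1)$. The pair $n^{-1/2}\sum_i(\chi_i,H_i\zeta_i)$ is asymptotically normal by the Lindeberg–Feller theorem.

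Letting $\delta\to0$, we find that $T_n$ and (8) are jointly asymptotically normal. The limit of $T_n$ is standard normal, and the limiting covariance is

$$\beta\,\mathbb E[\psi_ZH\zeta]/\sqrt{I_Z}=\beta\,\mathbb E[\psi_Z\psi_H]/\sqrt{I_Z}.$$

Le Cam's third lemma gives the stated power. ∎

### B.5 Proof of Proposition 2

Since $\zeta\in\mathcal S$, it suffices to show that $(Z-\bar z)\zeta$ is orthogonal to every $Sa$. In case (ii), $Z$ is independent of $(\gamma,K,Y)$ and $\bar z=\mathbb EZ$, so this is immediate.

In case (i), let $b$ be the gamma shape, with $b=\infty$ for a point mass. Then

$$u_t(m)=\iota(t)\,\frac{m-t\lambda}{t\lambda},\qquad \iota(t)=E\,u_t(N_t)^2=\frac{t\lambda}{1+t\lambda/b}.$$

Since $E[N_t\mid N_1]=tN_1$, we have $E[u_t(N_t)a(N_1)]=\iota(t)\,C_a$, where $C_a=\mathrm{Cov}\{N_1,a(N_1)\}/\lambda$. By the martingale property,

$$E[\zeta\,Sa\mid\gamma]=C_a\{\iota(\gamma)-\iota(s)\}=C_a\,E[\zeta^2\mid\gamma].$$

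Given $\gamma$, $Z$ is independent of $(K,Y)$. Hence $\mathbb E[(Z-\bar z)\zeta\,Sa]=C_a\,\mathbb E[(Z-\bar z)\zeta^2]=0$. ∎

### B.6 Proof of Proposition 3

Fix the training set. Let $\phi(y)$ be the rejection probability given this gene's test counts $y=(y_1,\dots,y_n)$. Define

$$\Xi(\tau)=\sum_y\{\phi(y)-\alpha\}\prod_i\frac{(\gamma_i-s_i)^{y_i}}{y_i!}\,\tau_i^{k_i+y_i}e^{-\gamma_i\tau_i}.$$

Then $|\Xi(\tau)|\le\prod_i\tau_i^{k_i}e^{-s_i\tau_i}$. If the $\tau_i$ are independent with laws $G_i$, the conditional rejection probability equals $\alpha$ exactly when $\int\Xi\prod_i\mathrm dG_i=0$.

By hypothesis, this holds when all $G_i$ equal a multiple of $\sum_lx_l\delta_{\tau_l}$, for any positive $x_l$ and $\tau_l$. The coefficient of $x_1\cdots x_n$ gives $\sum_\pi\Xi(\tau_\pi)=0$, where the sum is over all permutations of the cells.

The Laplace transform of $\Xi$ is

$$\widehat\Xi(x)=\sum_y\{\phi(y)-\alpha\}\prod_i\frac{(\gamma_i-s_i)^{y_i}}{y_i!}\,\frac{(k_i+y_i)!}{(x_i+\gamma_i)^{k_i+y_i+1}}.$$

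This series converges locally uniformly when each $x_i$ lies outside the closed disc with center $-\gamma_i$ and radius $(1-\epsilon)\gamma_i$. There are only two such discs, and they are disjoint because $(2-\epsilon)\gamma'<\epsilon\gamma''$. By analytic continuation, $\sum_\pi\widehat\Xi(x_\pi)=0$ whenever every $x_i$ lies outside both.

Multiply this identity by $\prod_ie^{x_i\tau_i}$, and integrate each $x_i$ around a circle that encloses its own disc and excludes the other. By Cauchy's theorem, any permutation that moves a cell between the groups contributes zero. By the residue theorem, each remaining permutation contributes $\Xi(\tau_\pi)$ times a common nonzero constant.

So the sum of $\Xi(\tau_\pi)$ over the permutations that preserve the groups is zero. Integrating this sum against any one mixing distribution for each group gives $\int\Xi\prod_i\mathrm dG_i=0$. ∎

## References

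Batson, J., Royer, L. and Webber, J. (2019). Molecular cross-validation for single-cell RNA-seq. bioRxiv preprint.

Beigi, S., Etesami, O. and Gohari, A. (2017). Deterministic randomness extraction from generalized and distributed Santha–Vazirani sources. *SIAM J. Comput.* 46.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate. *J. R. Stat. Soc. B* 57.

Bickel, P. J., Klaassen, C. A. J., Ritov, Y. and Wellner, J. A. (1993). *Efficient and Adaptive Estimation for Semiparametric Models*. Johns Hopkins University Press.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* 34.

Dharamshi, A., Neufeld, A., Motwani, K., Gao, L. L., Witten, D. and Bien, J. (2025). Generalized data thinning using sufficient statistics. *J. Amer. Statist. Assoc.* 120.

Dharamshi, A., Zou, R. and Witten, D. (2026). Testing hypotheses via orthogonalization. arXiv:2606.29732.

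Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.

Leiner, J., Duan, B., Wasserman, L. and Ramdas, A. (2025). Data fission: splitting a single data point. *J. Amer. Statist. Assoc.* 120.

Mantel, N. and Haenszel, W. (1959). Statistical aspects of the analysis of data from retrospective studies of disease. *J. Natl. Cancer Inst.* 22.

Martinez-Taboada, D. and Ramdas, A. (2026). Gaussian-efficient testing by betting on the mean of bounded data. arXiv:2608.21694.

Neufeld, A., Popp, J., Gao, L. L., Battle, A. and Witten, D. (2023). Negative binomial count splitting for single-cell RNA sequencing data. arXiv:2307.12985.

Neufeld, A., Gao, L. L., Popp, J., Battle, A. and Witten, D. (2024a). Inference after latent variable estimation for single-cell RNA sequencing data. *Biostatistics* 25; arXiv:2207.00554.

Neufeld, A., Dharamshi, A., Gao, L. L., Witten, D. and Bien, J. (2024b). Discussion of "Data fission: splitting a single data point". arXiv:2409.03069.

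Robbins, H. (1956). An empirical Bayes approach to statistics. *Proc. Third Berkeley Symp.* 1.

Romano, J. P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. *Ann. Statist.* 28.

Sarkar, A. and Stephens, M. (2021). Separating measurement and expression models clarifies confusion in single-cell RNA sequencing analysis. *Nat. Genet.* 53.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
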